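\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Aut}{\mathrm{Aut}\,F_n}
\newcommand{\SAut}{\mathrm{Aut}^{+}F_n}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Involutions and twisted second homology]
{Involutions and the twisted second homology of the automorphism group of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Satoh's theorem that, once $2$ is inverted, the second homology of $\Aut$
vanishes with coefficients in the abelianization of $F_n$ and in its dual.
The proof splits the corresponding group extensions by lifting involutions.
It also extends the range of the theorem from $n \geq 6$ to $n \geq 4$.
\end{abstract}

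\maketitle

\section{Introduction}\label{S1}

Write $\Aut$ for the group of automorphisms of the free group $F_n$ on $n$ generators.
Much is known about its homology with trivial coefficients. Gersten \cite{Ger} determined the Schur multiplier of
the special automorphism group for $n \geq 5$, and Galatius \cite{Gal} identified the stable homology of $\Aut$
with that of the symmetric groups. The most basic twisted coefficients are the abelianization $H$ of $F_n$
and its dual $H^*=\Hom_{\Z}(H,\Z)$. Satoh determined the first homology with these coefficients in \cite{Sa1},
and the second homology away from the prime $2$ in \cite{Sa2}.

Put $L=\Z[\frac12]$, $H_L=H \otimes L$ and $H_L^*=H^* \otimes L$. We prove the following theorem,
which for $n \geq 6$ is the main theorem of \cite{Sa2}.

\begin{thm}\label{main}
If $n \geq 4$, then
\[ H_2(\Aut,H_L)=0 \quad \text{and} \quad H_2(\Aut,H_L^*)=0. \]
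\end{thm}

Satoh's proof tensors the relation module of a finite presentation with the coefficients. It then eliminates
generators, by a long calculation with identities among relators, until their number agrees with a lower bound
obtained from the first homology. For large $n$ there are also topological proofs.
Hatcher and Wahl \cite{HW} treated the coefficients $H$. Randal-Williams \cite{RW} computed the stable cohomology
for both modules, using twisted homological stability \cite{RWW} and a version of Galatius' theorem.
These stable results are integral and cover all degrees. In degree two, the stable range in \cite{RW} is $n \geq 8$.
The only theorem about $\Aut$ that we use is Gersten's presentation, which is also the starting point of \cite{Sa2}.

Our argument runs as follows. By duality, it is enough to split every extension of $\Aut$ by $A \otimes H$ or
$A \otimes H^*$, where $A$ is an $L$-module. In such an extension, involutions lift to involutions.
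If $u$ and $v$ are involutions and $(uv)^k$ lies in the kernel, then both $u$ and $v$ act on this element by $-1$.
Our involutions act on $H$ and $H^*$ as reflections, so the element is determined by one coefficient in $A$,
and is often zero for this reason alone. We lift each Nielsen automorphism as a product of two involutions
and apply this remark to Gersten's relations. One coefficient is removed by adjusting the lifts, and the others
vanish because the element in question commutes with a suitable lift.

Splitting an extension by checking relations on well-chosen lifts is Steinberg's method for central extensions;
see \cite[\S 5]{Mil}, and \cite{Ger} for free groups. Our use of an auxiliary letter is modelled on that method.
Bridson and Vogtmann \cite{BV} split certain non-central extensions of $\mathrm{Out}\,F_n$ by adjusting explicit
lifts of Gersten's generators. The description of $\Aut$ in terms of signed permutations and one more involution
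appears in the work of Armstrong, Forrest and Vogtmann \cite{AFV}.

Section \ref{S2} contains the notation, the presentation and the lemma on involutions.
Section \ref{S3} contains the proof of Theorem \ref{main}.

\tableofcontents

\section{Tools for the proof}\label{S2}

Fix a basis $x_1,\ldots,x_n$ of $F_n$. A \emph{letter} is one of the elements $x_i^{\pm1}$, and we write
$\bar a=a^{-1}$. Letters are \emph{independent} if no two of them are equal or mutually inverse.
In subscripts we abbreviate $x_i$ to $i$. In any group we put ${}^{g}h=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$.
As in \cite{Ger,Sa2}, automorphisms act on $F_n$ from the right, and $H$ is a left module by
$g \cdot [x]=[x^{g^{-1}}]$.

For independent letters $a,b$ define automorphisms
\[ E_{ab}: a \mapsto ab, \qquad \ep_a: a \mapsto \bar a, \qquad \sigma_{ab}: a \leftrightarrow b, \]
each fixing the remaining basis elements. The product $\rho_{ab}=E_{ab}\ep_b$ sends $a \mapsto a\bar b$ and
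$b \mapsto \bar b$, so it is an involution. Let $W$ be the group of automorphisms that permute the letters.
It is the Coxeter group of type $B_n$, with Coxeter generators $\ep_1,\sigma_{12},\ldots,\sigma_{n-1,n}$,
and it is transitive on $k$-tuples of independent letters for each $k$. Evaluating on $a$ and $b$ shows that
\begin{equation}\label{w}
 w_{ab}:=E_{ba}E_{\bar a b}E_{\bar b \bar a}=\ep_a\sigma_{ab} \in W.
\end{equation}
Let $\SAut$ be the subgroup of index two whose elements have determinant $1$ on $H$.

\begin{thm}[Gersten \cite{Ger}]\label{pres}
Let $n \geq 3$. The elements $E_{ab}$ generate $\SAut$, and the following are defining relations:
\begin{description}
\item[(R1)] $E_{a\bar b}=E_{ab}^{-1}$;
\item[(R2)] $[E_{ab},E_{cd}]=1$ if $a \neq c,d,\bar d$ and $b \neq c,\bar c$;
\item[(R3)] $[E_{ab},E_{bc}]=E_{ac}$ if $a,b,c$ are independent;
\item[(R4)] $w_{ab}w_{\bar a b}=1$;
\item[(R5)] $w_{ab}^4=1$.
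\end{description}
\end{thm}

Let $V$ be $H$ or $H^*$. We denote by $e_1,\ldots,e_n$ the basis $[x_1],\ldots,[x_n]$ in the first case,
and the dual basis in the second. For $a=x_i^{\pm1}$ put $e_a=\pm e_i$. In both cases
$\sigma^{-1} \cdot e_a=e_{a^\sigma}$ for $\sigma \in W$. The action of $E_{ab}$ is given by
\begin{equation}\label{act}
 E_{ab} \cdot e_a=e_a-e_b \quad (V=H), \qquad\quad E_{ab} \cdot e_b=e_b+e_a \quad (V=H^*),
\end{equation}
the other $n-1$ basis vectors being fixed.

Let $A$ be an $L$-module with trivial action, and put $M=A \otimes V$.
We write $\lambda e$ for $\lambda \otimes e$, and $Ae=\{\lambda e \mid \lambda \in A\}$. Consider an extension
\begin{equation}\label{ext}
 0 \rightarrow M \rightarrow \Gamma \rightarrow \Aut \rightarrow 1
\end{equation}
that induces the given action on $M$. Thus $g \cdot m=gmg^{-1}$ for $g \in \Gamma$ and $m \in M$.
Calculations inside $M$ are written additively.

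For an involution $t$ in $\Aut$ or in $\Gamma$, put
\[ N(t)=\{ m \in M \mid t \cdot m=-m \}. \]
As $2$ is invertible, $N(t)=(1-t)M$. Hence $N(\ep_a)=Ae_a$, $N(\sigma_{ab})=A(e_a-e_b)$, and by (\ref{act})
\begin{equation}\label{root}
 N(\rho_{ab})=\begin{cases} Ae_b & (V=H), \\ A(e_a+2e_b) & (V=H^*). \end{cases}
\end{equation}

\begin{lem}\label{inv}
\hspace*{\fill}
\begin{enumerate}
\item[(i)] Every involution in $\Aut$ lifts to an involution $u \in \Gamma$.
For each $p \in N(u)$, the lift $pu$ is again an involution.
\item[(ii)] If $u,v \in \Gamma$ are involutions and $(uv)^k \in M$, then $(uv)^k \in N(u) \cap N(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $g$ be any lift. It fixes $m=g^2 \in M$, so $u=(-\frac12 m)g$ has square $1$.
Moreover $(pu)^2=p+u \cdot p=0$.

(ii) Conjugation by either $u$ or $v$ inverts $uv$.
\end{proof}

\section{Proof of the main theorem}\label{S3}

We deduce Theorem \ref{main} from a statement about extensions.

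\begin{prop}\label{split}
Let $n \geq 4$, let $V$ be $H$ or $H^*$, and let $A$ be any $L$-module.
Then every extension {\rm (\ref{ext})} splits. Equivalently, $H^2(\Aut,A \otimes V)=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Put $G=\Aut$, and embed $H_2(G,V \otimes L)$ in an injective $L$-module $A$.
If $P_*$ is a free $\Z G$-resolution of $\Z$, then
$\Hom_L(P_* \otimes_G (V \otimes L),A) \cong \Hom_G(P_*,A \otimes V^*)$.
Since $\Hom_L(-,A)$ is exact, we obtain
\[ \Hom_L(H_2(G,V \otimes L),A) \cong H^2(G,A \otimes V^*). \]
The right side is zero by Proposition \ref{split} for $V^*$. So the embedding is the zero map, and
$H_2(G,V \otimes L)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{split}}
We construct lifts $X_{ab} \in \Gamma$ of the $E_{ab}$ that satisfy (R1)--(R5).

\medskip

{\bf Step 0.} \emph{Lifting $W$.}

Lift each Coxeter generator of $W$ to an involution in $\Gamma$. The subgroups $N$ of these lifts are
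$Ae_1$, $A(e_1-e_2)$, \ldots, $A(e_{n-1}-e_n)$, and any two of them meet in $0$.
By Lemma \ref{inv}(ii), the lifts satisfy the Coxeter relations. They therefore generate a copy of $W$ in $\Gamma$.
From now on $W$, $\ep_a$ and $\sigma_{ab}$ refer to this copy.

\medskip

{\bf Step 1.} \emph{The lifts $X_{ab}$, and the relation} (R1).

Choose an involution $u \in \Gamma$ above $\rho_{12}$. The subgroup $W'$ of $W$ that fixes $x_1$ and $x_2$
is generated by the involutions $\ep_i$ and $\sigma_{ij}$ with $i,j \geq 3$. If $v$ is one of them, then its image
commutes with $\rho_{12}$, so $(uv)^2 \in N(u) \cap N(v)=0$. Thus $W'$ centralizes $u$, and hence $u\ep_2$.
We may therefore define
\[ X_{ab}=\sigma^{-1}(u\ep_2)\sigma, \qquad \text{for any $\sigma \in W$ with $x_1^\sigma=a$ and $x_2^\sigma=b$.} \]
This is a lift of $E_{ab}$, and
\begin{equation}\label{eqv}
 \sigma^{-1}X_{ab}\,\sigma=X_{a^\sigma b^\sigma} \qquad (\sigma \in W).
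\end{equation}
The element $u_{ab}=X_{ab}\ep_b$ is conjugate to $u$, so it is an involution above $\rho_{ab}$.
Hence $X_{a\bar b}=\ep_bX_{ab}\ep_b=X_{ab}^{-1}$, which is (R1).

\medskip

{\bf Step 2.} \emph{The relation} (R2) \emph{for $d \neq b,\bar b$.}

Here $b$ is independent of each of $a,c,d$, and $d$ is independent of each of $a,b,c$; we allow $c=\bar a$.
By (\ref{eqv}), $\ep_b$ commutes with $u_{cd}$ and $\ep_d$ commutes with $u_{ab}$.
The automorphisms $\rho_{ab}$ and $\rho_{cd}$ commute, so
\[ (u_{ab}u_{cd})^2 \in N(\rho_{ab}) \cap N(\rho_{cd}). \]
This intersection is $0$, as the coefficient of $e_b$ in (\ref{root}) shows. So the groups
$\langle u_{ab},\ep_b \rangle$ and $\langle u_{cd},\ep_d \rangle$ centralize each other, and $[X_{ab},X_{cd}]=1$.

\medskip

{\bf Step 3.} \emph{The relation} (R2) \emph{for $d \in \{b,\bar b\}$ and $c \neq \bar a$.}

By (R1) and (\ref{eqv}), it suffices to make $m=[X_{12},X_{32}] \in M$ vanish.
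Conjugation by $\sigma_{13}$ exchanges $X_{12}$ and $X_{32}$, so it inverts $m$.
Thus $m=\lambda(e_1-e_3)$ for some $\lambda \in A$.

\smallskip

{\bf The case $V=H$.} By Step 2, $X_{\bar 1 4}$ commutes with $X_{12}$ and $X_{32}$, so it fixes $m$.
But $E_{\bar 1 4} \cdot m=m+\lambda e_4$. Hence $\lambda=0$.

\smallskip

{\bf The case $V=H^*$.} Steps 1 and 2 hold for every choice of the involution $u$, and we now adjust this choice.
By Lemma \ref{inv}(i), we may replace $u$ by $pu$, where $p=\mu(e_1+2e_2)$ and $\mu \in A$.
Then $X_{12}$ and $X_{32}$ are replaced by $pX_{12}$ and $p'X_{32}$, where $p'=\mu(e_3+2e_2)$.
The new commutator is
\[ [pX_{12},p'X_{32}]=m+(1-E_{32}) \cdot p+(E_{12}-1) \cdot p'=(\lambda+2\mu)(e_1-e_3). \]
We take $\mu=-\lambda/2$, and use the resulting lifts from now on.

\medskip

{\bf Step 4.} \emph{The relation} (R3).

For independent $a,b,c$ put $r_{abc}=[X_{ab},X_{bc}]X_{ac}^{-1} \in M$, so that
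\begin{equation}\label{r}
 {}^{X_{ab}}X_{bc}=r_{abc}\,X_{ac}X_{bc}.
\end{equation}
By (\ref{eqv}), it suffices to show that $r=r_{123}$ is zero. The element $v=X_{13}X_{23}\ep_3$ is an involution,
since $v^2=[X_{13},X_{23}]=1$ by Steps 1 and 3. As $\ep_3$ commutes with $X_{12}$, equation (\ref{r}) gives
$r=({}^{X_{12}}u_{23})\,v$. So $r$ is a product of two involutions, and Lemma \ref{inv}(ii) gives
\[ r \in N({}^{X_{12}}u_{23})=E_{12} \cdot N(\rho_{23}). \]

\smallskip

{\bf The case $V=H$.} Here $r=\lambda e_3$ for some $\lambda \in A$, and so $r_{abc}=\lambda e_c$ for all
$a,b,c$ by (\ref{eqv}). Put $q=\lambda e_4$, and $z_i=qX_{i4}$ for $i=1,2,3$.
The element $q$ commutes with every $X_{ij}$ with $i \leq 3$. Hence the $z_i$ commute with one another by Step 3,
while (\ref{r}) and Step 2 give
\[ {}^{X_{ij}}z_j=z_iz_j, \qquad {}^{X_{ij}}z_k=z_k \qquad \text{for } \{i,j,k\}=\{1,2,3\}. \]
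By these rules, both $X_{12}X_{23}$ and $X_{13}X_{23}X_{12}$ conjugate $z_3$ to $z=z_1z_2z_3$.
Since $X_{12}X_{23}=r\,X_{13}X_{23}X_{12}$, it follows that $r$ commutes with $z$.
But $z \cdot r=r-\lambda e_4$. Hence $\lambda=0$.

\smallskip

{\bf The case $V=H^*$.} Here $r=\lambda(e_1+e_2+2e_3)$ for some $\lambda \in A$. By Steps 2 and 3,
$X_{43}$ commutes with $X_{12}$, $X_{23}$ and $X_{13}$, so it fixes $r$.
But $E_{43} \cdot r=r+2\lambda e_4$. Hence $\lambda=0$.

\medskip

{\bf Step 5.} \emph{The remaining case of} (R2).

By (R1), only $[X_{ab},X_{\bar a b}]=1$ is left. Choose $c$ independent of $a$ and $b$.
By Steps 2 and 3, $X_{\bar a b}$ commutes with $X_{ac}$ and $X_{cb}$. So it commutes with their commutator,
which is $X_{ab}$ by Step 4.

\medskip

{\bf Step 6.} \emph{The relations} (R4) \emph{and} (R5).

By (\ref{w}), these are relations among elements of $W$, and $W$ has already been lifted. So it suffices to show that
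$y=X_{ba}X_{\bar a b}X_{\bar b \bar a}$ equals $w=\ep_a\sigma_{ab}$ in $\Gamma$. Put $s=yw^{-1} \in M$.
We have ${}^{w}X_{ba}=X_{\bar a b}$, ${}^{w}X_{\bar a b}=X_{\bar b \bar a}$ and $w^4=1$. Therefore
\[ s=(X_{ba}w)^3=(u_{ba}\sigma_{ab})^3 \in N(\rho_{ba}) \cap N(\sigma_{ab}). \]

\smallskip

{\bf The case $V=H$.} The intersection is $Ae_a \cap A(e_a-e_b)=0$.

\smallskip

{\bf The case $V=H^*$.} Write $s=\lambda(e_a-e_b)$, and choose $c$ independent of $a$ and $b$.
The relations (R1)--(R3), now established, give
\[ {}^{X_{\bar b \bar a}}X_{ca}=X_{ca}, \qquad {}^{X_{\bar a b}}X_{ca}=X_{ca}X_{cb}, \qquad
   {}^{X_{ba}}(X_{ca}X_{cb})=X_{ca}(X_{ca}^{-1}X_{cb})=X_{cb}. \]
Thus ${}^{y}X_{ca}=X_{cb}={}^{w}X_{ca}$, and so $s$ commutes with $X_{cb}$.
But $E_{cb} \cdot s=s-\lambda e_c$. Hence $\lambda=0$.

\medskip

By Theorem \ref{pres}, the subgroup $S$ generated by the $X_{ab}$ maps isomorphically onto $\SAut$.
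By (\ref{eqv}) it is normalized by the involution $\ep_1$, which has determinant $-1$.
So $S \cup S\ep_1$ is a subgroup of $\Gamma$ that maps isomorphically onto $\Aut$, and the extension
(\ref{ext}) splits. \qed

\begin{thebibliography}{99}

\bibitem{AFV} H. Armstrong, B. Forrest and K. Vogtmann; A presentation for $\mathrm{Aut}(F_n)$,
  J. Group Theory 11 (2008), 267--276.
\bibitem{BV} M. R. Bridson and K. Vogtmann; Abelian covers of graphs and maps between outer automorphism groups
  of free groups, Math. Ann. 353 (2012), 1069--1102.
\bibitem{Gal} S. Galatius; Stable homology of automorphism groups of free groups,
  Ann. of Math. 173 (2011), 705--768.
\bibitem{Ger} S. M. Gersten; A presentation for the special automorphism group of a free group,
  J. Pure Appl. Algebra 33 (1984), 269--279.
\bibitem{HW} A. Hatcher and N. Wahl; Stabilization for the automorphisms of free groups with boundaries,
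  Geom. Topol. 9 (2005), 1295--1336.
\bibitem{Mil} J. Milnor; Introduction to algebraic $K$-theory, Ann. of Math. Studies 72,
  Princeton University Press, 1971.
\bibitem{RW} O. Randal-Williams; Cohomology of automorphism groups of free groups with twisted coefficients,
  Selecta Math. 24 (2018), 1453--1478.
\bibitem{RWW} O. Randal-Williams and N. Wahl; Homological stability for automorphism groups,
  Adv. Math. 318 (2017), 534--626.
\bibitem{Sa1} T. Satoh; Twisted first homology groups of the automorphism group of a free group,
  J. Pure Appl. Algebra 204 (2006), 334--348.
\bibitem{Sa2} T. Satoh; Twisted second homology groups of the automorphism group of a free group,
  J. Pure Appl. Algebra 211 (2007), 547--565; arXiv:math/0608374.

\end{thebibliography}

\end{document}
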